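\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\ot}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Massey products and finitely generated maximal pro-$p$ Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{12G05 (Primary) 20E18, 55S30, 20C07 (Secondary)}
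\keywords{Massey products, maximal pro-$p$ Galois groups, modular isomorphism problem}

\begin{abstract}
We solve the modular isomorphism problem for pro-$p$ groups of elementary type, for every prime $p$. It follows that if a field contains a primitive $p$th root of unity and has finitely many $p$th power classes, then its mod $p$ Galois cochain algebra determines its maximal pro-$p$ Galois group among all pro-$p$ groups.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

This paper concerns the information that Massey products carry about the maximal pro-$p$ quotient $G_K(p)$ of the absolute Galois group $G_K$, when $K$ is a field containing a primitive $p$th root of unity $\zeta_p$. Following work of Hopkins and Wickelgren \cite{HW}, Min\'a\v{c} and T\^an \cite{MT} used Massey products to show that certain pro-$p$ groups are not of the form $G_K(p)$. On the other hand, there are groups not of this form that share many cohomological properties with Galois groups; see Blumer and Quadrelli \cite{BQ}. All Massey products of a profinite group $G$ are encoded in the quasi-isomorphism class of the differential graded algebra $C^\bullet(G,\F_p)$ of continuous cochains. P\'al and Quick \cite{PQ} studied how much of a pro-$p$ group can be recovered from its cohomology. They showed that the cochains determine the group if one also retains their $E_2$-structure. For groups of elementary type they computed the order at which the associative cochain algebra first fails to be formal.

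We consider the problem of whether the associative structure alone determines a Galois group, and in particular whether it separates Galois groups from all other pro-$p$ groups. This amounts to the modular isomorphism problem for the completed group algebra $\F_p[[G]]$. For general pro-$p$ groups the answer is negative, since Garc\'ia-Lucas, Margolis and del R\'io \cite{GMR} found non-isomorphic finite $2$-groups with isomorphic group algebras. Our main result gives a positive answer for all finitely generated maximal pro-$p$ Galois groups.

\begin{theorem}
\label{thm:galois}
Let $p$ be a prime, and let $K$ be a field containing $\zeta_p$ such that $K^\times/K^{\times p}$ is finite. For an arbitrary pro-$p$ group $H$, the following are equivalent:
\begin{itemize}
\item[(i)] $H\cong G_K(p)$;
\item[(ii)] the differential graded algebras $C^\bullet(H,\F_p)$ and $C^\bullet(G_K,\F_p)$ are quasi-isomorphic;
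\item[(iii)] $\F_p[[H]]\cong\F_p[[G_K(p)]]$ as topological algebras;
\item[(iv)] $\#\Hom(H,1+J)=\#\Hom(G_K,1+J)$ for every finite nilpotent associative $\F_p$-algebra $J$.
\end{itemize}
\end{theorem}

For example, take $p=2$ and $K=\Q_2(\sqrt a)((t))$ with $a=2,-2,5$. These three fields have isomorphic mod $2$ cohomology rings, and their groups $G_K(2)$ are pairwise non-isomorphic. In all three cases formality first fails at order $3$ by \cite[Thm. 1.8]{PQ}. Nevertheless, each of the three cochain algebras belongs to exactly one pro-$2$ group.

Pstr\k{a}gowski has recently proved Efrat's Elementary Type Conjecture in the preprint \cite{Pst}. We deduce Theorem \ref{thm:galois} from his result and the following theorem, which does not depend on it. Groups of elementary type are built from $\Z_p$ and arbitrary Demu\v{s}kin groups by free products and certain semidirect products (see Definition \ref{def:ET}).

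\begin{theorem}
\label{thm:main}
Let $G$ be a pro-$p$ group of elementary type. If $H$ is any pro-$p$ group such that $\F_p[[H]]\cong\F_p[[G]]$ as topological algebras, then $H\cong G$.
\end{theorem}

Write $I_G$ for the augmentation ideal of $\F_p[[G]]$. The quotient by $I_G^n$ depends only on the $A_\infty$-products of order less than $n$ on $\HH^1(G,\F_p)$. So the next result says that products of bounded order suffice to exclude any given finitely generated group that is not of elementary type.

\begin{corollary}
\label{cor:finite}
Let $H$ be a finitely generated pro-$p$ group that is not of elementary type. Then there is an integer $n$ such that $\F_p[[H]]/I_H^n$ is not isomorphic to $\F_p[[G_K(p)]]/I_{G_K(p)}^n$ for any field $K$ containing $\zeta_p$.
\end{corollary}

The difficulty in Theorem \ref{thm:main} is that an algebra isomorphism need not respect subgroups, and that $p$-adic invariants of $G$ must be recovered from an algebra of characteristic $p$. The simplest instance of such a recovery is Kraines' formula \cite{Kraines}, which expresses the Bockstein of a character as a $p$-fold Massey product. We make no assertion about Galois groups of infinite rank, or about the modular isomorphism problem for finite groups.

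The paper is organized as follows. In \S\ref{s:prelim} we collect facts about completed group algebras and groups of elementary type. In \S\ref{s:dlog} we use logarithmic derivatives to obtain group homomorphisms from graded algebra isomorphisms. In \S\ref{s:gradings} we give conditions under which an algebra isomorphism can be made graded. We treat free products in \S\ref{s:free}, Demu\v{s}kin groups in \S\ref{s:demushkin} and semidirect products in \S\ref{s:extensions}. The results stated above are proved in \S\ref{s:proofs}.

\section{Preliminaries}
\label{s:prelim}

All subgroups and ideals are closed, and all homomorphisms, derivations and cochains are continuous. We write $\HH^n(G)=\HH^n(G,\F_p)$, and $\Phi(G)$ for the Frattini subgroup. The rank of $G$ is $\dim\HH^1(G)$. Let $k$ be an algebraic closure of $\F_p$, and let $\kappa$ be either $\F_p$ or $k$. For a profinite set $X=\varprojlim X_i$, we view the elements of $\kappa[[X]]=\varprojlim\kappa[X_i]$ as measures on $X$. We refer to \cite{Brumer,RZ} for pseudocompact modules and free pro-$p$ products.

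If $G$ is a pro-$p$ group, then $\kappa[[G]]$ is local, with augmentation $\varepsilon$ and maximal ideal $I_G$. A \emph{group basis} of $\kappa[[G]]$ is a pro-$p$ subgroup $H$ of $1+I_G$ for which $\kappa[[H]]\to\kappa[[G]]$ is an isomorphism. If $G$ is finitely generated, then so is $H$. In this case we let
$$t:1+I_G\longrightarrow I_G/I_G^2=\kappa\otimes G/\Phi(G)$$
be the homomorphism sending $v$ to the class of $v-1$. It is invariant under conjugation by units. For a group basis $H$ of $\Lambda=\F_p[[G]]$, we identify the rings $\HH^*(G)=\Ext^*_\Lambda(\F_p,\F_p)=\HH^*(H)$.

\begin{remark}
\label{rem:basic}
We will use the following standard facts about finitely generated pro-$p$ groups $G$ and $H$.
\begin{itemize}
\item[(a)] The algebra $\F_p[[G]]$ is dual to the degree zero cohomology of the bar construction of $C^\bullet(G,\F_p)$; see \cite{Pos} and \cite[\S7]{PQ}. This can be computed from a minimal $A_\infty$-model, which is canonically augmented because $\HH^0(G)=\F_p$. Hence the quasi-isomorphism class of $C^\bullet(G,\F_p)$ determines $\F_p[[G]]$.
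\item[(b)] A surjective endomorphism of $\F_p[[G]]$ is bijective, since the quotients by the powers of $I_G$ are finite. Suppose that $\F_p[[H]]\cong\F_p[[G]]$ and that every finite quotient of $G$ is a quotient of $H$. Then $H$ surjects onto $G$ by compactness, and so $H\cong G$.
\item[(c)] An algebra homomorphism $\F_p[[H]]\to\F_p[[G]]$ is an isomorphism if it induces a bijection on $\Ext^1(\F_p,\F_p)$ and an injection on $\Ext^2(\F_p,\F_p)$. Indeed, it is surjective, and the five-term sequence shows that its kernel $\mathfrak a$ equals $I_H\mathfrak a+\mathfrak aI_H$.
\end{itemize}
\end{remark}

\begin{lemma}
\label{lem:measure}
Let a pro-$p$ group $U$ act on a profinite set $X$, and let $\mu\in\kappa[[X]]^U$.
\begin{itemize}
\item[(a)] If $U$ has no fixed point, then $\mu(X)=0$.
\item[(b)] If no point of an open and closed subset $Y$ has a finite orbit, then $\mu(Y)=0$.
\item[(c)] The center of $\kappa[[U]]$ and the subalgebra $\kappa[[Z(U)]]$ have the same image in $\kappa[[U^{\mathrm{ab}}]]$.
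\end{itemize}
\end{lemma}

\begin{proof}
In (a), some finite quotient of the $U$-set $X$ has no fixed point, so its orbits have lengths divisible by $p$. For (b), apply (a) to the stabilizer of $Y$, which is open. For (c), let $U_1\supseteq[U,U]$ be open, and apply (a) to the conjugation action on each coset of $U_1$ that misses $Z(U)$. Then pass to the limit over $U_1$.
\end{proof}

\begin{lemma}
\label{lem:vanish}
Let a pro-$p$ group $U$ act on a profinite set $X$, and suppose that a normal subgroup $A\cong\Z_p^m$ acts freely. Assume either that $m\ge2$, or that $m=1$ and $U$ has no finite orbit on $A\backslash X$. Then $\HH^i(U,\kappa[[X]])=0$ for $i=0,1$.
\end{lemma}

\begin{proof}
As an $A$-module, $M=\kappa[[X]]$ is $\kappa[[A]]\ot\kappa[[A\backslash X]]$. The Koszul complex gives $\HH^i(A,M)=0$ for $i<m$. In particular $M^A=0$, so $\HH^1(U,M)$ injects into $\HH^1(A,M)^U$. If $m=1$, then $U$ acts trivially on $A/A^p$, so $\HH^1(A,M)\cong\kappa[[A\backslash X]]$ as a $U$-module. This has no non-zero invariants by Lemma \ref{lem:measure}(b).
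\end{proof}

An \emph{orientation} of a pro-$p$ group $G$ is a homomorphism $\theta:G\to1+p\Z_p$. Following \cite{EQ}, it is called \emph{Kummerian} if $\HH^1(G,\Z/p^e(\theta))\to\HH^1(G)$ is surjective for all $e\ge1$. For finitely generated $G$, it then follows from Nakayama's lemma that a cocycle $G\to\Z/p^e(\theta)$ can take arbitrary values on a minimal generating set.

\begin{remark}
\label{rem:demushkin}
A finitely generated pro-$p$ group $G$ is a Demu\v{s}kin group if $\dim\HH^2(G)=1$ and the cup product on $\HH^1(G)$ is non-degenerate. We recall the following from \cite{Labute} and \cite[Ch. III]{NSW}. Such a group has a unique Kummerian orientation $\theta$, called canonical. The only finite example is the group $C_2$ of order $2$, with $\theta(C_2)=\{\pm1\}$. Suppose $G$ is infinite of rank $d$.
\begin{itemize}
\item[(a)] $G$ is a Poincar\'e duality group of dimension $2$ with dualizing module $\Q_p/\Z_p(\theta)$. A subgroup of finite index $n$ is a Demu\v{s}kin group of rank $2+n(d-2)$, whose canonical orientation is the restriction of $\theta$. Subgroups of infinite index are free.
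\item[(b)] $G^{\mathrm{ab}}\cong\Z_p/q\times\Z_p^{d-1}$, where $q$ is zero or a power of $p$, and $q\Z_p$ is the ideal generated by the elements $\theta(g)-1$.
\item[(c)] $G$ is determined by $d$ and $\theta(G)$. In particular, it is determined by $d$ and $q$ if $q\ne2$. If $d=2$, then $G=\Z_p\rtimes\Z_p$, and $\theta$ gives the action on the normal factor.
\end{itemize}
\end{remark}

\begin{definition}
\label{def:ET}
The pairs $(G,\theta)$ of \emph{elementary type} form the smallest class with the following properties. It contains the trivial pair, $\Z_p$ with any orientation, and every Demu\v{s}kin group with its canonical orientation. It is closed under free pro-$p$ products. Finally, with $(G,\theta)$ it contains the \emph{extension} $\Z_p\rtimes_\theta G$, where $\theta$ is extended trivially on $\Z_p$. A group is of elementary type if it underlies such a pair.
\end{definition}

By induction, every pair of elementary type is Kummerian. Since $\Z_2\rtimes C_2=C_2*C_2$, induction also gives a decomposition
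\begin{equation}
\label{eq:decomp}
G=F*G_1*\cdots*G_r
\end{equation}
into pairs of elementary type, in which $F$ is free and each $G_i$ is a Demu\v{s}kin group with its canonical orientation or the extension of an infinite pair of elementary type.

\begin{lemma}
\label{lem:orient}
Let $(G,\theta)$ be of elementary type, and let $\theta'$ be a Kummerian orientation of $G$ with $\theta'(G)=\theta(G)$. Then $\theta'=\theta\circ\alpha$ for an automorphism $\alpha$ of $G$.
\end{lemma}

\begin{proof}
The restriction of $\theta'$ to each factor $G_i$ in (\ref{eq:decomp}) is Kummerian. We claim that it equals $\theta$. By Remark \ref{rem:demushkin}, we need only consider $G_i=\langle a\rangle\rtimes_\theta L$ with $L\ne1$. A cocycle $c:G_i\to\Z/p^e(\theta')$ satisfies
$$c(a^{\theta(g)})=c(gag^{-1})=(1-\theta'(a))c(g)+\theta'(g)c(a)\qquad(g\in L).$$
Taking $g\notin\Phi(L)$, $c(g)=1$ and $c(a)=0$, for all $e$, we find $\theta'(a)=1$. Taking $c(a)=1$ then gives $\theta'=\theta$ on $L$, as claimed.

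Let $G^\flat=G_1*\cdots*G_r$, and let $\{x_j\}$ be a basis of $F$. Both orientations map $F$ onto $\theta(G)/\theta(G^\flat)$. By Gasch\"utz's lemma there are a basis $\{y_j\}$ of $F$ and elements $w_j\in G^\flat$ with $\theta(y_jw_j)=\theta'(x_j)$. Let $\alpha$ be the identity on $G^\flat$ and send $x_j$ to $y_jw_j$.
\end{proof}

\begin{lemma}
\label{lem:central}
Let $G$ be a Demu\v{s}kin group of rank at least $3$, or a free product of two non-trivial pro-$p$ groups that are not both of order $2$. Then every $g\ne1$ has an infinite orbit under conjugation by $[G,G]$. In the Demu\v{s}kin case, the centralizer of $g$ is isomorphic to $\Z_p$.
\end{lemma}

\begin{proof}
Suppose $G$ is a Demu\v{s}kin group, and let $C$ be the centralizer of $g$. Every subgroup of $C$ that contains $g$ and has infinite index in $G$ is free with non-trivial center, hence procyclic. If $C$ were open, it would have a surjection to $\Z_p$ killing $g$. The kernel would be procyclic, so $C$ would have rank at most $2$, which is impossible. Thus $C\cong\Z_p$. The group $[G,G]$ is not virtually procyclic, because the open subgroups of $G$ have unbounded rank. So the orbit is infinite.

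For a free product, we may pass to a quotient and assume that both factors are finite. Then $[G,G]$ is open and $G$ has an open non-abelian free subgroup. By the Kurosh theorem, every open subgroup is a non-trivial free product, so it has trivial center \cite[\S9.1]{RZ}. Hence the centralizer of $g$ is not open.
\end{proof}

\section{Logarithmic derivatives and group homomorphisms}
\label{s:dlog}

Let $W$ be the ring of Witt vectors of $k$, with Frobenius automorphism $\sigma$. The following construction is a version, at finite level and in several variables, of the logarithmic derivative used by Coates and Wiles and by Coleman \cite{Coleman}.

\begin{proposition}
\label{prop:dlog}
Let $B\cong(\Z/p^e)^m$, and let $V=1+I_B\subset k[B]$. There is an $\mathrm{Aut}(B)$-equivariant homomorphism $\rho:V\to W\otimes_\Z B$ such that $\rho(b)=1\otimes b$ for $b\in B$, and $\rho\equiv t$ modulo $p$.
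\end{proposition}

\begin{proof}
Define a $W$-linear derivation $d:W[B]\to W[B]\otimes_\Z B$ by $db=b\otimes b$. Let $\tau:W[B]\otimes B\to W\otimes B$ extract the coefficient of the identity element in the first factor. Then $\tau\circ d=0$. For $v\in V$ with a lift $\tilde v\in W[B]$, put
$$\rho(v)=(\sigma^{-e}\otimes1)\,\tau(\tilde v^{-1}d\tilde v).$$
Two lifts differ by a factor $x\in1+pW[B]$. Since $\log x$ converges in $W[B]$ and $x^{-1}dx=d\log x$, the value $\rho(v)$ is independent of the lift. It follows that $\rho$ is an equivariant homomorphism with $\rho(b)=1\otimes b$.

To compute $\rho$ modulo $p$, fix $\psi\in\Hom(B,\F_p)$. Let $\partial$ be the derivation of $k[B]$ with $\partial b=\psi(b)b$, and write $f=v^{-1}\partial v=\sum f_bb$. Then $\varepsilon(f)=\psi(t(v))$, so we must show that $f_1=\varepsilon(f)^{p^e}$. The operator $\partial+f$ is conjugate to $\partial$, hence equal to its own $p$th power. By Jacobson's formula this means
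$$f^p=f-\partial^{p-1}f=\sum_{\psi(b)=0}f_bb.$$
Let $s_j$ be the sum of the $f_b$ with $b^{p^j}=1$. For $j<e$, all such $b$ lie in the kernel of $\psi$. Comparing coefficients gives $s_j=s_{j+1}^p$. Therefore $f_1=s_0=s_e^{p^e}=\varepsilon(f)^{p^e}$.
\end{proof}

\begin{definition}
\label{def:homog}
Let $\theta:G\to\Theta$ be a surjection of pro-$p$ groups. A group basis $H$ of $k[[G]]$ is \emph{homogeneous} for $\theta$ if each $h\in H$ lies in $k[[\theta^{-1}(s)]]$ for some $s\in\Theta$. We then write $s=\theta'(h)$. We call $H$ \emph{rational} if it is conjugate under $k[[G]]^\times$ to a group basis of $\F_p[[G]]$.
\end{definition}

If $H$ is homogeneous, then $G$ and $H$ define the same grading of $k[[G]]$ by each finite quotient of $\Theta$. Hence $\theta':H\to\Theta$ is a continuous surjective homomorphism, and $\ker\theta'$ is a group basis of $k[[\ker\theta]]$. If $G$ is finitely generated and $H$ is rational, then $t$ identifies $H/\Phi(H)$ with $G/\Phi(G)$.

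\begin{corollary}
\label{cor:transfer}
Let $G$ be finitely generated, and let $H$ be a rational group basis of $k[[G]]$ that is homogeneous for $\theta:G\to\Theta$. Let $E$ be a finitely generated pro-$p$ group with a normal subgroup $B\cong(\Z/p^e)^m$, and let $f:G\to E$ be a homomorphism with $f(\ker\theta)\subseteq B$. Then there is a homomorphism $f':H\to E$ such that
\begin{itemize}
\item[(a)] $f'(h)\in Bf(g)$ whenever $\theta'(h)=\theta(g)$, and
\item[(b)] $f$ and $f'$ induce the same map $G/\Phi(G)=H/\Phi(H)\to E/\Phi(E)$.
\end{itemize}
In particular, if $\theta$ is a Kummerian orientation, then so is $\theta'$.
\end{corollary}

\begin{proof}
Choose a linear form $\pi:W/p^e\to\Z/p^e$ with $\pi(1)=1$. Then $\rho'=(\pi\otimes1)\rho:V\to B$ is an equivariant retraction. Extend $f$ to $k[[G]]$. If $\theta'(h)=\theta(g)$, then $f(h)=vf(g)$ with $v\in V$, and we put $f'(h)=\rho'(v)f(g)$. This is independent of $g$ because $\rho'$ is a retraction, and multiplicative because $\rho'$ is equivariant. It is continuous, since the construction is compatible with the finite quotients of $E$ into which $B$ injects. Part (b) follows by applying $\pi$ to the identity $t(f(h))=t(v)+t(f(g))$ in $k\otimes E/\Phi(E)$, whose left side lies in $E/\Phi(E)$.

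For the last assertion, take $E=\Z/p^e\rtimes\Theta$. A cocycle $c:G\to\Z/p^e(\theta)$ defines $f=(c,\theta)$. Then $f'=(c',\theta')$ for a cocycle $c'$ on $H$ with the same reduction modulo $p$.
\end{proof}

\section{Comparison of gradings}
\label{s:gradings}

For a group basis $H$ and $\psi\in\Hom(H,\kappa)$, let $\partial^H_\psi$ be the derivation given by $h\mapsto\psi(h)h$. We use the familiar correspondence between gradings and tori of derivations; compare \cite{BR}.

\begin{proposition}
\label{prop:torus}
Let $G$ be a finitely generated pro-$p$ group, let $H$ be a group basis of $\Lambda=k[[G]]$, and let $\chi:G\to\F_p$ be surjective. Put $D=\partial^G_\chi$. If $[D,\partial^H_\psi]$ is inner for every $\psi\in\Hom(H,\F_p)$, then $uHu^{-1}$ is homogeneous for $\chi$ for some $u\in\Lambda^\times$.
\end{proposition}

\begin{proof}
The algebra $\Lambda$ is graded by $H/\Phi(H)$. Write $D=\sum D_v$ as a sum of homogeneous derivations. Then $[\partial^H_\psi,D]=\sum\psi(v)D_v$. The components of an inner derivation are inner, so $D_v$ is inner for $v\ne0$.

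Define $\chi'\in\Hom(H,k)$ by $\chi'(h)=\varepsilon(Dh)=\varepsilon(D_0h)$. Put $\partial=\partial^H_{\chi'}$ and $\delta=D_0-\partial$. Then $\delta$ commutes with $\partial$, and $\delta(h)\in hI_{\Phi(H)}\subseteq I_G^2$. Hence $\delta(I_G^n)\subseteq I_G^{n+1}$. Since the inner derivations form a restricted ideal,
$$D=D^{p^n}\equiv\partial^{p^n}+\delta^{p^n}$$
modulo inner derivations. Applying $\varepsilon$ with $n=1$ shows that $\chi'$ has values in $\F_p$, so $\partial^p=\partial$. The inner derivations form a closed subspace because $\Lambda$ is linearly compact. Letting $n\to\infty$, we obtain $D=\partial+\ad(a)$ for some $a\in\Lambda$.

The operator $\nabla(x)=\partial x+ax$ satisfies
\begin{equation}
\label{eq:nabla}
\nabla(xy)=\nabla(x)y+x\,\partial y=(Dx)y+x\nabla(y).
\end{equation}
It follows that $\nabla^p-\nabla$ is multiplication by a central element $z$. As it commutes with $\nabla$, we have $\partial z=0$. Since $k$ is algebraically closed, there is a power series $b$ in $z-\varepsilon(z)$ with $b^p-b=z$. Replacing $a$ by $a-b$, we may assume that $\nabla^p=\nabla$. Then $1$ is a sum of eigenvectors of $\nabla$, one of which is a unit $u$. Apply (\ref{eq:nabla}) to the two factorizations $u\cdot h=(uhu^{-1})\cdot u$. This gives $D(uhu^{-1})=\chi'(h)uhu^{-1}$ for all $h\in H$.
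\end{proof}

\begin{proposition}
\label{prop:homog}
Let $\theta$ be an orientation of a finitely generated pro-$p$ group $L$, and let $G=A\rtimes_\theta L$ with $A\cong\Z_p^m$. Assume either that $m\ge2$, or that $m=1$ and every non-trivial conjugacy class of $L$ is infinite. Then every group basis $H$ of $k[[G]]$ is conjugate to one that is homogeneous for $\theta:G\to\theta(G)$.
\end{proposition}

\begin{proof}
Let $N=\ker\theta$. Choose a finite or infinite chain $G=U_0\supset U_1\supset\cdots$ with steps of index $p$ and intersection $N$. Each $U_n$ is normal because $G/N$ is abelian. Suppose that $H$ is homogeneous for $G\to G/U_n$. Put $U=U_n$, so that $H_n=H\cap k[[U]]$ is a group basis of $k[[U]]$. Let $\chi:U\to\F_p$ have kernel $U_{n+1}$, and put $D=\partial^U_\chi$.

For $j\ne0$, the group $A$ acts freely by conjugation on $X_j=\chi^{-1}(j)$, since $aga^{-1}=a^{1-\theta(g)}g$. There is an equivariant map $A\backslash X_j\to L-\{1\}$. Lemma \ref{lem:vanish} therefore gives
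\begin{equation}
\label{eq:weights}
\HH^0(U,k[[X_j]])=\HH^1(U,k[[X_j]])=0\qquad(j\ne0).
\end{equation}
A derivation $Y$ of $k[[U]]$ of degree $j\ne0$ defines the cocycle $g\mapsto Y(g)g^{-1}\in k[[X_j]]$, so it is inner. Thus $[D,Y]$ is inner for every derivation $Y$. By Proposition \ref{prop:torus}, after conjugating $H$ by some $u_n\in k[[U]]^\times$ we may assume that $H_n$ is homogeneous for $\chi$.

We claim that $H$ is now homogeneous for $G\to G/U_{n+1}$. Write $h\in H$ as $vg$ with $v\in k[[U]]^\times$ and $g\in G$. The functional $\varepsilon\circ D$ is invariant under conjugation by $v$ and by $g$, hence by $h$. It gives the eigenvalues of $D$ on $H_n$, and $h$ normalizes $H_n$. So conjugation by $h$ commutes with $D$. The same holds for $g$, and therefore for $v$. This means that $z=v^{-1}Dv$ is central in $k[[U]]$. By (\ref{eq:weights}) we have $Dz=0$, so $vz^p=D^pv=Dv=vz$. Hence $z\in\F_p$ and $v$ is homogeneous, which proves the claim.

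If the chain is infinite, choose open normal subgroups $W_n$ of $G$ decreasing to $1$ so slowly that $U_n\subseteq NW_n$. We are free to multiply $u_n$ on the left by a unit of $k[[N]]$. Hence we may assume that $u_n$ has image $1$ in $k[G/W_n]$. Then $u_n\cdots u_1u_0$ converges to a unit with the required property.
\end{proof}

\section{Free products}
\label{s:free}

For Galois groups, free product decompositions are obtained by realizing direct summands of cohomology by subgroups; see \cite{JW} and \cite[\S1.2]{Pst}. We follow the same plan. Since $H$ is not assumed to be a Galois group, we construct the subgroups by recognizing permutation modules. In this section all modules are profinite.

\begin{proposition}
\label{prop:free}
Let $G=F*G_1*\cdots*G_r$ be as in $(\ref{eq:decomp})$, and let $H$ be a group basis of $\Lambda=\F_p[[G]]$. Then $H\cong F*H_1*\cdots*H_r$ with $\F_p[[H_i]]\cong\F_p[[G_i]]$ for all $i$.
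\end{proposition}

\begin{proof}
It suffices to find subgroups $H_i$ of $H$ for which the restriction $\HH^*(H)\to\HH^*(H_i)$ is surjective and has the same kernel as $\HH^*(G)\to\HH^*(G_i)$. Indeed, we can then choose $F\to H$ so that $F*H_1*\cdots*H_r\to H$ induces a bijection on $\HH^1$. It also induces a bijection on $\HH^2$, and so is an isomorphism. Moreover, Remark \ref{rem:basic}(c) applies to the composite of $\F_p[[H_i]]\to\Lambda$ with the retraction $\Lambda\to\F_p[[G_i]]$. Changing notation, we write $G=G_1*G_2$, where $G_1$ is the factor to be realized.

Suppose first that $G_1=C_2$. Here we use a standard argument based on a theorem of Serre. Let $x\in\HH^1(G)=\HH^1(H)$ be inflated from the non-zero class in $\HH^1(G_1)$. By Zorn's lemma there is a minimal subgroup $C$ of $H$ on which $x$ is not nilpotent. For each non-zero $y\in\HH^1(C)$, a power of $x$ vanishes on $\ker y$, hence is divisible by $y$ in $\HH^*(C)$. So no product of such classes $y$ vanishes, and $C$ is elementary abelian by \cite{Serre}. Let $H_1\subseteq C$ be a subgroup of order $2$ on which $x$ is non-zero. The classes of positive degree inflated from $G_2$ annihilate $x$, so they vanish in $\HH^*(H_1)=\F_2[x]$. Thus $H_1$ is as required.

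Now let $G_1$ be infinite. We have $\HH^i(G_1,\F_p[[G_1]])=0$ for $i=0,1$. For a Demu\v{s}kin group this follows from duality, and for an extension it follows from Lemma \ref{lem:vanish}. Put $P=\F_p[[G/G_1]]$ and $P_2=\F_p[[G/G_2]]$. By Shapiro's lemma,
\begin{equation}
\label{eq:proj}
\Hom_\Lambda(P,M)=\Ext^1_\Lambda(P,M)=0\quad\text{if $M$ is projective over $\F_p[[G_1]]$.}
\end{equation}
Let $J$ be the kernel of the augmentation $P\to\F_p$. Since $I_G=\Lambda I_{G_1}\oplus\Lambda I_{G_2}$, there is an exact sequence
\begin{equation}
\label{eq:J}
0\longrightarrow J\longrightarrow\Lambda\longrightarrow P_2\longrightarrow0.
\end{equation}
As $G_1$ acts freely on $G/G_2$, the module $J$ is projective over $\F_p[[G_1]]$.

From now on, tensor products carry the diagonal action of $H$. We claim that $P\ot P_2$ is projective. Let $S$ be the anti-automorphism of $\Lambda$ that inverts the elements of $H$. Define an endomorphism $\alpha$ of $\Lambda$ by $\alpha(g)=S(g^{-1})$ on $G_1$ and $\alpha(g)=g$ on $G_2$. It is the identity on $I_G/I_G^2$, hence an automorphism. So $\alpha(G)=\alpha(G_1)*G_2$ is a group basis. The right module obtained from $P$ by means of $S$ is $\Lambda/I_{\alpha(G_1)}\Lambda$. Therefore
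$$\HH_1(H,P\ot P_2)=\Tor_1^\Lambda(\Lambda/I_{\alpha(G_1)}\Lambda,P_2)=\HH_1\bigl(\alpha(G_1),\F_p[[\alpha(G)/G_2]]\bigr)=0,$$
which proves the claim. By (\ref{eq:J}), the modules $P^{\widehat{\otimes}n}\ot J$ are projective for all $n\ge1$.

Apply (\ref{eq:proj}) to the sequences
$$0\longrightarrow P^{\widehat{\otimes}n}\ot J\longrightarrow P^{\widehat{\otimes}(n+1)}\longrightarrow P^{\widehat{\otimes}n}\longrightarrow0\qquad(n\ge0).$$
We find that for each $n$ there is exactly one $H$-homomorphism $P\to P^{\widehat{\otimes}n}$ compatible with the augmentations. By uniqueness, the one for $n=2$ is counital, coassociative and cocommutative. So the Pontryagin dual $P^\vee$ is a commutative $\F_p$-algebra on which $H$ acts by automorphisms. Its Frobenius map is $H$-linear and fixes $1$, so it is the identity by the case $n=1$. By Stone duality, $P^\vee$ is the algebra of continuous $\F_p$-valued functions on a profinite $H$-set. This set is transitive, since $(P^\vee)^H=\Hom_\Lambda(P,\F_p)=\F_p$.

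Thus $P\cong\F_p[[H/H_1]]$ for a subgroup $H_1$, compatibly with the augmentations. The restrictions to $H_1$ and to $G_1$ are both identified with the map $\Ext_\Lambda^*(\F_p,\F_p)\to\Ext_\Lambda^*(P,\F_p)$. This completes the proof.
\end{proof}

\section{Demu\v{s}kin groups}
\label{s:demushkin}

For $q\ne2$, the result we need follows quickly from the classification. For $q=2$ we first show that a certain grading is preserved.

\begin{lemma}
\label{lem:parity}
Let $G$ be a Demu\v{s}kin group of rank $d\ge3$ with $q=2$, and let $w:G\to\F_2$ be given by $\theta$ modulo $4$. Let $H$ be a group basis of $\Lambda=\F_2[[G]]$ that is also a Demu\v{s}kin group with $q=2$. Then $[\partial^G_w,\partial^H_\psi]$ is inner for every $\psi\in\HH^1(H)$.
\end{lemma}

\begin{proof}
Write $G=F/\langle\!\langle r_G\rangle\!\rangle$ with $F$ free of rank $d$ and $r_G\in s^2[F,F]$. For $\eta\in\HH^1(G)$ we have, in $\HH^2(G)=\F_2$,
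\begin{equation}
\label{eq:wu}
\eta(s)=\eta\cup\eta=\eta\cup w.
\end{equation}
The first equality holds because $\eta$ lifts to $\Z/4$ exactly when $\eta(s)=0$. The second holds because $\eta$ lifts to $\Z/4(\theta)$.

For a profinite $\Lambda$-bimodule $M$, let $M_\natural=M/[\Lambda,M]$. Thus $\Lambda_\natural$ is the space of measures on the conjugacy classes of $G$. For a derivation $Y$ of $\Lambda$, let $\lambda_G(Y)\in\Lambda_\natural$ be the class of $Y(s)s^{-1}$. We use the words odd and even for the grading defined by $w$.

\smallskip
\emph{Step 1: If $Y$ is odd and $\lambda_G(Y)=0$, then $Y$ is inner.} Let $X=w^{-1}(1)$ and $M=\F_2[[X]]$, with the conjugation action. Cup product with $w$ gives a map $\HH^0(G,M^\vee)\to\HH^1(G,M^\vee)$ of modules over the ring of continuous functions on $X/G$. Its localization at the orbit of $x$ is the corresponding map $\HH^0(C)\to\HH^1(C)$, where $C$ is the centralizer of $x$. This is bijective, since $C\cong\Z_2$ by Lemma \ref{lem:central} and $w(x)\ne0$. So every class in $\HH^1(G,M^\vee)$ has the form $f\cup w$ with $f\in(M^\vee)^G$. By (\ref{eq:wu}), its pairing with the cocycle $c(g)=Y(g)g^{-1}$ is $f(c(s))=0$. By Poincar\'e duality $c$ is a coboundary, so $Y$ is inner.

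\smallskip
\emph{Step 2: A formula for $\lambda_G(Y)^2$.} Let $\tilde\Lambda=(\Z/4)[[G]]$. Lift a unit $x$ of $\Lambda[T]/T^3$ to $\tilde x\in\tilde\Lambda[T]/T^3$, and let $\ell(x)\in\tilde\Lambda/[\tilde\Lambda,\tilde\Lambda]$ be the class of the coefficient of $T$ in $\tilde x^{-1}\,d\tilde x/dT$. This expression is additive in products and vanishes when $\tilde x\equiv1$ modulo $2$. So $\ell$ is a well-defined homomorphism. We have
$$\ell(1+bT^2)=2b,\qquad \ell\bigl(x_0(1+aT+bT^2)\bigr)\equiv a^2\pmod2\quad(x_0\in\Lambda^\times).$$
For any derivation $Y$, the algebra $E_Y=\{x+Y(x)T+bT^2:x,b\in\Lambda\}$ is a square-zero extension of $\Lambda$ by $T^2\Lambda\cong\Lambda$. Put $\Gamma=\F_2[[F]]$, and let $\varphi:\Gamma\to E_Y$ lift the projection to $\Lambda$. The equality $\ell(\varphi(r_G))=2\ell(\varphi(s))$ gives
\begin{equation}
\label{eq:square}
\varphi(r_G-1)=\lambda_G(Y)^2\quad\text{in }\Lambda_\natural.
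\end{equation}
Here squaring on $\Lambda_\natural$ is the linear map induced by squaring on conjugacy classes. It is injective, since Lemma \ref{lem:central} implies that square roots in $G$ are unique.

\smallskip
\emph{Step 3: Comparison with $H$.} Lift a minimal generating set of $H$ to $1+I_F$. By Remark \ref{rem:basic}(b), the lifts freely generate a group basis of $\Gamma$. It contains a defining relator $r_H$ of $H$. Both $r_G-1$ and $r_H-1$ generate the kernel of $\Gamma\to\Lambda$. Hence $r_G-1=\sum a_i(r_H-1)b_i$ for some $\sum a_i\otimes b_i\in\Gamma\ot\Gamma$. Let $z$ be the image of $\sum b_ia_i$ in $\Lambda$. For any square-zero extension $E$ of $\Lambda$ by a bimodule $M$, and any lift $\varphi:\Gamma\to E$, we get
\begin{equation}
\label{eq:compare}
\varphi(r_G-1)=z\,\varphi(r_H-1)\quad\text{in }M_\natural.
\end{equation}

Take first the split extension by $M=\Lambda\ot\Lambda$. The left side vanishes because $r_G\in\Phi(F)$. Since the cup product of $H$ is non-degenerate, the Fox derivatives of $r_H$ span $I_H/I_H^2$, so they generate $I_H$ as a right ideal. As $\varphi$ varies, $\varphi(r_H-1)$ therefore takes every value in $[\Lambda,M]$. In particular $z(x\otimes1-1\otimes x)$ vanishes in $M_\natural$ for all $x\in\Lambda$. Applying the map $M_\natural\to\Lambda$, $a\otimes b\mapsto ba$, we see that $z$ is central. Hence $z\in\F_2$, by Lemmas \ref{lem:measure}(b) and \ref{lem:central}.

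Now take $E=E_Y$ with $Y=\partial^H_\psi$. Then $\lambda_H(Y)\in\F_2\cdot1$. By (\ref{eq:compare}), and by (\ref{eq:square}) for both $G$ and $H$, we obtain $\lambda_G(Y)^2\in\F_2\cdot1$. So $\lambda_G(Y)\in\F_2\cdot1$ is even. Since $\lambda_G$ preserves parity, Step 1 shows that the odd part of $Y$ is inner. This odd part is $[\partial^G_w,Y]$.
\end{proof}

\begin{proposition}
\label{prop:demushkin}
If $G$ is a Demu\v{s}kin group, then every group basis $H$ of $\Lambda=\F_p[[G]]$ is isomorphic to $G$.
\end{proposition}

\begin{proof}
We may assume that $G$ is infinite. The cohomology ring shows that $H$ is a Demu\v{s}kin group of the same rank $d$. The largest commutative quotient $\kappa[[G^{\mathrm{ab}}]]$ of $\kappa[[G]]$ is reduced if $q=0$, and otherwise its nilradical has nilpotency index $q$. So $G$ and $H$ have the same invariant $q$. By Remark \ref{rem:demushkin}(c), it remains to prove that the canonical orientations $\theta$ and $\theta_H$ have the same image when $q=2$.

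Suppose $d=2$. Then $G=\langle a\rangle\rtimes\langle x\rangle$, where $xax^{-1}=a^c$ and $c\equiv-1\pmod4$. The commutator ideal of $\Lambda$ is $\mathfrak c=(a^2-1)\Lambda$. For $j\ge2$, we have $\Lambda/\mathfrak c^{2^{j-1}}=\F_2[[G/\langle a^{2^j}\rangle]]$. By Lemma \ref{lem:measure}(c), the image of the center of this algebra in $\Lambda/\mathfrak c$ is $\F_2[[\langle x^{n_j}\rangle]]$, where $n_j$ is the order of $c$ modulo $2^j$. The algebra $\Lambda/\mathfrak c$ is free of rank $2n_j$ over this image. Thus $\Lambda$ determines all the $n_j$. These determine the valuation of $c+1$, and hence the group $\theta(G)=\langle c\rangle$.

Suppose $d\ge3$. By Lemma \ref{lem:parity} and Proposition \ref{prop:torus}, we may conjugate $H$ in $k[[G]]$ so that it is homogeneous for $w$. The resulting character $w'$ of $H$ corresponds to $w$ under $\HH^1(H)=\HH^1(G)$. Since (\ref{eq:wu}) characterizes $w$ in the cohomology ring, $w'$ is given by $\theta_H$ modulo $4$. Let $U=\ker w$ and $U'=\ker w'$. As $k[[U]]=k[[U']]$, these Demu\v{s}kin groups have the same invariant $q$. Their orientations take values in $1+4\Z_2$, so $\theta(U)=\theta_H(U')$. If this group is trivial, then $\theta(G)=\{\pm1\}=\theta_H(H)$.

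Otherwise $\theta(U)=1+2^e\Z_2$ with $e\ge2$. Let $B$ and $B'$ be the largest abelian quotients of $U$ and $U'$ of exponent $2^e$. They are free over $\Z/2^e$. We have $k[B]=k[B']$, since this is the largest commutative quotient of $k[[U]]$ in which all elements of the maximal ideal have vanishing $2^e$th power. Elements $g\in G-U$ and $h\in H-U'$ act on it in the same way, because $h\in k[[U]]^\times g$. Proposition \ref{prop:dlog} gives a $W$-linear map $W\otimes B'\to W\otimes B$ that intertwines $h$ and $g$. It is an isomorphism, since $t(B')$ spans $k\otimes B$. Hence
$$\det(g\mid B)=\det(h\mid B')\quad\text{in }\Z/2^e.$$
By duality, the torsion subgroup of $U^{\mathrm{ab}}$ is $\HH^0(U,\Q_2/\Z_2(\theta))=\Z/2^e(\theta)$ as a $G$-module. On the torsion-free quotient, $g^2$ acts trivially, so $g$ has determinant $\pm1$. The same applies to $h$, and therefore $\theta(g)\equiv\pm\theta_H(h)\pmod{2^e}$. The sign is $+$, since both values are $-1$ modulo $4$. Thus $\theta(G)=\theta_H(H)$.
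\end{proof}

\section{Semidirect products}
\label{s:extensions}

\begin{proposition}
\label{prop:extension}
Let $(L,\theta)$ be of elementary type, and let $G=A\rtimes_\theta L$ with $A\cong\Z_p^m$. Assume that one of the following holds:
\begin{itemize}
\item[(1)] $m\ge2$ and $L$ is trivial, $C_2$ or $\Z_p$; or
\item[(2)] $m\ge1$, the group $L$ is as in Lemma $\ref{lem:central}$, and every group basis of $\F_p[[L]]$ is isomorphic to $L$.
\end{itemize}
Then every group basis $H$ of $\F_p[[G]]$ is isomorphic to $G$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:homog}, we may replace $H$ by a conjugate in $k[[G]]$ that is homogeneous for $\theta$. It is rational by construction. Let $\Theta=\theta(G)$, and let $N$ and $N'$ be the kernels of $\theta$ on $G$ and of $\theta'$ on $H$. Thus $k[[N]]=k[[N']]$. By Remark \ref{rem:basic}(b), it suffices to show that every finite quotient of $G$ is a quotient of $H$.

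In case (1), $N$ is a free abelian pro-$p$ group of finite rank. Corollary \ref{cor:transfer} gives a surjection $H\to G/N^{p^e}$ for every $e$, and we are done.

In case (2), write $N=A\times N_0$, where $N_0\supseteq[L,L]$. By Lemmas \ref{lem:central} and \ref{lem:measure}(b), the center of $k[[N]]$ is $k[[A]]$. The center $A'$ of $N'$ is normal in $H$, and $k[[A']]\subseteq k[[A]]$. Apply Lemma \ref{lem:measure}(c) to $N'$ and the commutative quotient $k[[N]]\to k[[A]]$. Since this map is the identity on the center, we obtain
$$k[[A']]=k[[A]].$$
In particular, $I_{A'}$ and $I_A$ generate the same ideal of $k[[G]]$. So $L'=H/A'$ is a homogeneous group basis of $k[[L]]$. Conjugation does not change two-sided ideals. Undoing our conjugation of $H$ and intersecting with $\F_p[[G]]$, we therefore see that $L'$ is rational.

It follows from our hypothesis that $L'\cong L$. By Corollary \ref{cor:transfer}, the orientation $\theta'$ of $L'$ is Kummerian, and its image is $\Theta$. Lemma \ref{lem:orient} now provides an isomorphism $\iota:L'\to L$ with $\theta\circ\iota=\theta'$.

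Fix $e$, and put $B=A/A^{p^e}$ and $E=B\rtimes\Theta$. Let $f:G\to E$ be the natural map, and let $f':H\to E$ be as in Corollary \ref{cor:transfer}. Together, $f'$ and $\iota$ define a homomorphism
$$H\longrightarrow E\times_\Theta L=G/A^{p^e}$$
whose image surjects onto $L$. It remains to show that $f'(A')=B$. The group $t(A')$ spans $k\otimes A$, and it lies in $G/\Phi(G)$ because $H$ is rational. Since $A/A^p$ injects into $G/\Phi(G)$, this forces $t(A')=A/A^p$. Now $f'(A')\subseteq B$, and $B/B^p$ injects into $E/\Phi(E)$. So Corollary \ref{cor:transfer}(b) gives $f'(A')=B$.
\end{proof}

\section{Groups of elementary type and Galois groups}
\label{s:proofs}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
We use induction on the rank of $G$. If $G$ is free, or if (\ref{eq:decomp}) has at least two non-trivial factors, the theorem follows from Proposition \ref{prop:free} and induction. If $G$ is a Demu\v{s}kin group, it follows from Proposition \ref{prop:demushkin}.

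Otherwise $G=\Z_p^m\rtimes_\theta L$, where $(L,\theta)$ is of elementary type and $m\ge1$. Take $m$ maximal. Then $(L,\theta)$ is not an extension, so $L$ is neither $C_2*C_2$ nor a Demu\v{s}kin group of rank $2$. Hence $L$ is trivial, $C_2$, $\Z_p$, or a group as in Lemma \ref{lem:central}. If $m=1$ and $L$ is one of the first three, then $G$ is $\Z_p$, $C_2*C_2$ or a Demu\v{s}kin group, and these have been treated. In all other cases Proposition \ref{prop:extension} applies, by induction.
\end{proof}

We now use Pstr\k{a}gowski's theorem \cite[Thm. 1.3]{Pst}. It states that if $\zeta_p\in K$ and $G_K(p)$ is finitely generated, then $G_K(p)$ with its cyclotomic character is of elementary type. Moreover, the only infinite Demu\v{s}kin groups needed as building blocks are those of the finite extensions of $\Q_p(\zeta_p)$.

\begin{proof}[Proof of Theorem $\ref{thm:galois}$]
Put $G=G_K(p)$, which is finitely generated by Kummer theory. By the norm residue theorem, inflation $C^\bullet(G,\F_p)\to C^\bullet(G_K,\F_p)$ is a quasi-isomorphism; see \cite[\S1]{Pst}. So (i) implies the other conditions. Each of them forces $H$ to be finitely generated. Remark \ref{rem:basic}(a) shows that (ii) implies (iii), and Theorem \ref{thm:main} shows that (iii) implies (i).

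Assume (iv). We use the counting argument of Lov\'asz \cite{Lovasz}. Homomorphisms $G\to1+J$ correspond to algebra homomorphisms $I_G\to J$. Sorting them by their images and using induction on $\#J$, we see that $I_G$ and $I_H$ have equally many surjections onto each $J$. Hence the finite algebras $I_G/I_G^n$ and $I_H/I_H^n$ surject onto each other, and so are isomorphic. The sets of such isomorphisms form an inverse system of non-empty finite sets. This gives (iii).
\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor:finite}$]
Suppose that for each $n\ge2$ there is a group $G_n=G_{K_n}(p)$, with $\zeta_p\in K_n$, such that $\F_p[[G_n]]/I_{G_n}^n\cong\F_p[[H]]/I_H^n$. All these groups have the same rank $d$ as $H$. The field $\Q_p$ has only finitely many extensions of bounded degree. So by Pstr\k{a}gowski's theorem, after passing to a subsequence, the $G_n$ are built from the same blocks by the same operations, and differ only in the orientations of the blocks $\Z_p$. Since $1+p\Z_p$ is compact, we may assume that these orientations converge. Let $G$ be the group of elementary type defined by their limits.

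Each of these groups has a presentation on the same $d$ generators, with fixed Demu\v{s}kin relators and finitely many relators $gag^{-1}a^{-\theta(g)}$. The relators of $G_n$ converge to those of $G$. Hence for fixed $l$ and large $n$ in the subsequence,
$$\F_p[[G]]/I_G^l\cong\F_p[[G_n]]/I_{G_n}^l\cong\F_p[[H]]/I_H^l.$$
As in the previous proof, $\F_p[[G]]\cong\F_p[[H]]$. Theorem \ref{thm:main} gives $H\cong G$, which is a contradiction.
\end{proof}

\end{document}
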